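\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\xf}{\bar{\mathbf{x}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\alg}{\textsc{Average-Double}}

\title{Online Mixed Packing and Covering by Averaged Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online mixed packing and covering, $m$ packing constraints are known from the start, covering constraints are revealed one by one, and no variable may ever decrease. Bhaskar and Fleischer proved in 2012 that a deterministic algorithm can keep the largest packing violation within a factor $O(\ln m \ln(d\rho\kappa))$ of the optimum. Here $d$ bounds the number of variables in a constraint, and $\rho$ and $\kappa$ measure the spread of the packing and covering coefficients.

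We give a short, elementary proof of this theorem. Our algorithm considers doubling each variable of a violated constraint, and moves to a weighted average of the outcomes. The proof rests on two lemmas: the weights that a variable receives have a logarithmic sum, and each move costs at most the corresponding weighted average of fixed prices. It uses no dual solution, estimate of the optimum, starting vector or differential equation. A small change to the analysis shows that the same algorithm attains the best known ratio, $O(\ln m \ln d)$.
\end{abstract}

\section{Introduction}

This paper gives a simple proof of the main theorem of Bhaskar and Fleischer~\cite{BF12}, later published in~\cite{ABFP13}. The theorem concerns the following problem.

\vspace{0.5em}
\noindent \textbf{Online Mixed Packing and Covering (OMPC).}
Given: a nonnegative $m \times n$ matrix $\bfP$, known offline, and a sequence of constraints $\sum_j c_{ij} x_j \ge 1$ with nonnegative coefficients, revealed online. Goal: maintain a nondecreasing vector $\bfx \ge \mathbf{0}$ that satisfies every constraint revealed so far, while keeping $\lambda(\bfx) := \max_k (\bfP\bfx)_k$ small.
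\vspace{0.5em}

An algorithm is \emph{$r$-competitive} if on every input it ends with $\lambda(\bfx) \le r \cdot \OPT$, where $\OPT$ is the least value of $\lambda$ over all nonnegative vectors that satisfy the covering constraints. Let $d$ be the largest number of variables in a constraint. Let $\rho$ and $\kappa$ be the ratios of the largest to the smallest nonzero coefficient among the packing and the covering constraints, respectively. The main theorem of~\cite{BF12} (Theorems~11 and~12 there) is that OMPC has a deterministic $O(\ln m \ln(d\rho\kappa))$-competitive algorithm. The same paper proves a lower bound of $\Omega(\ln m \ln(d/\ln m))$ and gives applications to scheduling and facility location, which we do not revisit.

\vspace{0.5em}
\noindent \textbf{Our Results.}
We reprove the guarantee with a different deterministic algorithm, \alg, which needs no advance knowledge of $d$, $\rho$, $\kappa$ or $\OPT$.

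\begin{itemize}
\item The algorithm is $4e \ln(em) \log_2(8d\kappa)$-competitive. It runs for at most $n \log_2(4d\kappa)$ phases in total, each of $O(mn)$ operations (Section~\ref{sec:algo}). This gives the theorem of~\cite{BF12} in full, including its explicit constants (Appendix~\ref{sec:appendix}) and its running time.
\item The algorithm is also $4e\ln(em)(3 + 2\ln(2d))$-competitive, whatever the coefficients (Section~\ref{sec:kappa}). A ratio of this order was first proved in~\cite{BCGNN14}; only the algorithm and proof are new.
\end{itemize}

The proofs use nothing beyond convexity and the triangle inequality for the $\ell_q$ norm.

\vspace{0.5em}
\noindent \textbf{Our Techniques.}
We measure cost by $f(\bfx) = \|\bfP\bfx\|_q^q$ with $q = \ln(em)$. For each variable $x_j$ of a violated constraint, we compute the exact increase in $f$ from roughly doubling $x_j$ alone. We give this move a weight $\alpha_j$ proportional to its coverage per unit cost, and pass to the weighted average of the moves.

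The weights serve two purposes. They control cost, because by convexity the average move costs at most the average of the costs. They also measure progress, because a weight of $\alpha_j$ is worth an $\alpha_j$ fraction of a doubling, and a variable can double only logarithmically often. We can therefore charge each phase directly to an optimal solution, in the proportions $\alpha_j$.

Earlier algorithms for OMPC steer by the gradient of the cost, which changes as the variables move. To control this change, the algorithm of~\cite{BF12} takes small steps and restarts whenever its estimate of $\OPT$ proves too low. Its analysis needs a stability lemma for the gradient, a bound on the starting vector, and a dual solution with two approximate feasibility lemmas. The shortest earlier proof that we know is due to Azar, Cohen and Panigrahi~\cite{ACP14}. It follows a differential equation, whose discretization is left to the reader, from a positive starting vector that must be shown to be cheap, and it argues through the Lagrangian dual. Buchbinder et al.~\cite{BCGNN14} also work in continuous time, and remove $\rho$ and $\kappa$ by means of dual variables that both rise and fall. Averaging exact single-variable moves makes all of these devices unnecessary. The count of doublings that bounds the competitive ratio also bounds the running time.

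Several ingredients are borrowed. The cost $\|\bfP\bfx\|_q^q$ and the additive term $1/d$ in the update appear in~\cite{BCGNN14}, and our phase can be viewed as a finite-step form of the update rule there. Our last step, from $f(\bfx) \le K(f(\bfx+\bfz) - f(\bfx))$ to a bound on the norm, is the standard end of the analysis of greedy load balancing~\cite{AAGKKV95,Car08}; we follow its presentation in~\cite{KMS24}. Weighting moves inversely to their cost is the idea behind Pitt's vertex cover algorithm and the Harmonic algorithm, which Koufogiannakis and Young~\cite{KY13} generalize to a $d$-competitive algorithm for covering with submodular costs. The contribution here is the averaged doubling step and the direct charging argument that it permits.

\vspace{0.5em}
\noindent \textbf{Other Related Work.}
Multiplicative updates for online covering with linear costs go back to~\cite{AAABN09,BN09}, and Gupta and Nagarajan~\cite{GN14} obtained the ratio $O(\ln d)$ for arbitrary coefficients. The papers~\cite{ACP14,BCGNN14,CHK15} on convex costs were merged into~\cite{ABC16}. Analyses that avoid the dual are known for neighbouring problems. Relative-entropy potentials are used for linear costs, for example in~\cite{BGMN19}. Kesselheim, Molinaro, Patton and Singla use exact marginal costs and random thresholds for integral set cover with convex objectives~\cite{KMPS25}. They also prove by a minimax argument that competitive algorithms exist for fractional set cover with various norms~\cite{KMPS26}. The truncated integral in Section~\ref{sec:kappa} resembles a calculation in the latter paper.

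\section{Online Mixed Packing and Covering}
\label{sec:ompc}

With all right-hand sides scaled to $1$, $\OPT$ is the value of the linear program
\begin{equation}
\min \lambda \quad \mbox{s.t.} \quad \bfC\bfx \ge \mathbf{1}, \quad \bfP\bfx \le \lambda \mathbf{1}, \quad \bfx \ge \mathbf{0} \, . \label{lp}
\end{equation}
We assume that it is feasible. We also assume that $\bfP$ has no zero column, since a covering constraint that contains such a variable can be satisfied for free and then ignored. Write $c_{\max}$ and $c_{\min}$ for the largest and smallest nonzero entries of $\bfC$, so that $\kappa = c_{\max}/c_{\min}$. The proofs use $d$ only as a bound on the number of variables in a covering constraint.

Let $q := \ln(em) \ge 1$. Since $m^{1/q} \le e$, every $\bfx \ge \mathbf{0}$ satisfies
\begin{equation}
\lambda(\bfx) ~\le~ \|\bfP\bfx\|_q ~\le~ e\,\lambda(\bfx) \, . \label{eqn:norms}
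\end{equation}
With $\bfe_j$ denoting the $j$th unit vector, define
\[
f(\bfx) := \|\bfP\bfx\|_q^q = \sum_{k} (\bfP\bfx)_k^q
\qquad \mbox{and} \qquad
\cost_j(\bfx,t) := f(\bfx + t\bfe_j) - f(\bfx) \, .
\]
The function $f$ is convex on the nonnegative orthant, and $\cost_j(\bfx,t) > 0$ for $t>0$.

\begin{fact}
\label{fact:convex}
For $\bfx \ge \mathbf{0}$ and $t > 0$, the ratio $\cost_j(\bfx,t)/t$ is nondecreasing in $t$ and in each coordinate of $\bfx$. Moreover, $\sum_j \cost_j(\bfx,z_j) \le f(\bfx+\bfz) - f(\bfx)$ for every $\bfz \ge \mathbf{0}$.
\end{fact}

\begin{proof}
The ratio is a sum over $k$ of terms $((u_k + p_{kj}t)^q - u_k^q)/t$, where $u_k = (\bfP\bfx)_k$. Each term is nondecreasing in $t$ and in $u_k$ because $u \mapsto u^q$ is convex. For the second claim, add $z_1\bfe_1, \dots, z_n\bfe_n$ to $\bfx$ in turn. By the first claim, the $j$th addition raises $f$ by at least $\cost_j(\bfx,z_j)$.
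\end{proof}

\subsection{An Algorithm That Averages Doublings}
\label{sec:algo}

Algorithm~\ref{algo:main} starts from $\bfx = \mathbf{0}$. We write the current covering constraint as $\sum_{j \in S} c_j x_j \ge 1$, where $c_j > 0$ for all $j \in S$.

\begin{algorithm}[h]
\caption{\alg: To serve the constraint $\sum_{j \in S} c_j x_j \ge 1$:}
\label{algo:main}
\begin{algorithmic}[1]
\WHILE{$\sum_{j \in S} c_j x_j < 1$}
  \STATE $\forall j \in S$, ~ $s_j \leftarrow x_j + \dfrac{1}{|S|\,c_j}$
  \STATE $\forall j \in S$, ~ $\alpha_j \leftarrow \theta \, \dfrac{c_j s_j}{\cost_j(\bfx,s_j)}$, ~ with $\theta > 0$ chosen so that $\sum_{j \in S} \alpha_j = 1$
  \STATE $\forall j \in S$, ~ $x_j \leftarrow x_j + \alpha_j s_j$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

As in~\cite{BF12}, we call one pass through the loop a \emph{phase}. We set $\alpha_j := 0$ for $j \notin S$, and write $\alpha_j^l$ for the value of $\alpha_j$ in phase $l$. We begin by bounding the total weight that a variable receives, which also bounds the running time.

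\begin{lemma}
\label{lem:weight}
For every variable $j$, $\sum_l \alpha_j^l \le \log_2(4d\kappa)$.
\end{lemma}

\begin{proof}
Let $\epsilon := 1/(d\,c_{\max})$, and consider a phase with $j \in S$. Since $s_j \ge x_j + \epsilon$, the phase multiplies $x_j + \epsilon$ by at least $1 + \alpha_j \ge 2^{\alpha_j}$. It starts with $x_j < 1/c_j$ and $s_j < 2/c_j$, so it ends with $x_j < 3/c_j \le 3/c_{\min}$. Thus $x_j + \epsilon$ starts at $\epsilon$ and never exceeds $3/c_{\min} + \epsilon \le 4d\kappa\,\epsilon$.
\end{proof}

\begin{corollary}
\label{cor:time}
There are at most $n \log_2(4d\kappa)$ phases in all, each using $O(mn)$ operations, where a $q$th power counts as one operation. In particular, every covering constraint gets satisfied.
\end{corollary}

\begin{proof}
The weights in a phase sum to $1$, so the number of phases is $\sum_j \sum_l \alpha_j^l$. A phase computes $\bfP\bfx$, and then each $\cost_j(\bfx,s_j)$ in $O(m)$ operations.
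\end{proof}

We turn to the competitive ratio. Let $\xf$ be the final vector of the algorithm and $\bfx^*$ an optimal solution of~(\ref{lp}). Define
\[
\bfz := 4\bfx^* \qquad \mbox{and} \qquad b_j := \cost_j(\xf, z_j) \ge 0 \, .
\]
The \emph{prices} $b_j$ are the same for all phases. Lemma~\ref{lem:phase} charges each phase to these prices, and Theorem~\ref{thm:main} adds up the charges.

\begin{lemma}
\label{lem:phase}
A phase increases $f$ by at most $\sum_j \alpha_j b_j$.
\end{lemma}

\begin{proof}
Let $\bfx$ be the vector at the start of the phase. The constraint is violated, so $\sum_{j \in S} c_j s_j < 2$. The new vector is the convex combination $\sum_{j \in S} \alpha_j (\bfx + s_j\bfe_j)$. Hence the increase in $f$ is at most
\begin{equation}
\sum_{j \in S} \alpha_j \, \cost_j(\bfx,s_j) ~=~ \theta \sum_{j \in S} c_j s_j ~<~ 2\theta \, . \label{eqn:jensen}
\end{equation}
Let $R := \{ j \in S : s_j \le z_j \}$. For $j \in R$, Fact~\ref{fact:convex} and $\bfx \le \xf$ give $b_j / z_j \ge \cost_j(\bfx,s_j)/s_j$. By the definition of $\alpha_j$, this says that
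\begin{equation}
\alpha_j b_j ~\ge~ \theta\, c_j z_j \qquad \mbox{for all } j \in R \, . \label{eqn:price}
\end{equation}
Finally, $\sum_{j \in S} c_j z_j \ge 4$ because $\bfx^*$ is feasible. The indices outside $R$ have $z_j < s_j$, so they contribute less than $2$ to this sum. Therefore
\begin{equation}
\sum_{j \in R} \alpha_j b_j ~\ge~ \theta \sum_{j \in R} c_j z_j ~\ge~ 2\theta \, , \label{eqn:charge}
\end{equation}
and the lemma follows from~(\ref{eqn:jensen}).
\end{proof}

\begin{theorem}
\label{thm:main}
\alg{} is $4e\ln(em)\log_2(8d\kappa)$-competitive.
\end{theorem}

\begin{proof}
Let $K := \log_2(4d\kappa)$. Summing Lemma~\ref{lem:phase} over all phases, and using $f(\mathbf{0}) = 0$ and Lemma~\ref{lem:weight},
\begin{equation}
f(\xf) ~\le~ K \sum_j b_j \, . \label{eqn:total}
\end{equation}
By Fact~\ref{fact:convex}, $\sum_j b_j \le f(\xf+\bfz) - f(\xf)$, so $(1+1/K) f(\xf) \le f(\xf+\bfz)$. Take $q$th roots and apply the triangle inequality:
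\[
(1+1/K)^{1/q} \, \|\bfP\xf\|_q ~\le~ \|\bfP\xf\|_q + \|\bfP\bfz\|_q \, .
\]
Since $(1+1/K)^{1/q} - 1 \ge \frac{1}{q}\ln(1+1/K) \ge \frac{1}{q(K+1)}$, we conclude from~(\ref{eqn:norms}) that
\begin{equation}
\lambda(\xf) ~\le~ \|\bfP\xf\|_q ~\le~ q(K+1)\,\|\bfP\bfz\|_q ~\le~ 4e\,q\,(K+1)\,\OPT \, . \label{eqn:ratio}
\end{equation}
Substituting $q = \ln(em)$ and $K+1 = \log_2(8d\kappa)$ gives the theorem.
\end{proof}

\subsection{Removing the Dependence on $\kappa$}
\label{sec:kappa}

The proof of the theorem of~\cite{BF12} is now complete. We next obtain the sharper bound of~\cite{BCGNN14} for the same algorithm.

\begin{theorem}
\label{thm:sharp}
\alg{} is $4e\ln(em)(3 + 2\ln(2d))$-competitive.
\end{theorem}

Inequality~(\ref{eqn:charge}) charges $j$ only while $s_j \le z_j$, and charges it more than necessary while $s_j$ is far below $z_j/d$. We therefore replace the weights of each phase by
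\[
\beta_j := \alpha_j \min\{1,\, 2d\,s_j/z_j\} \quad \mbox{for } j \in R, \qquad \beta_j := 0 \quad \mbox{for } j \notin R \, .
\]

\begin{lemma}
\label{lem:beta}
For every variable $j$, $\sum_l \beta_j^l \le 2 + 2\ln(2d)$.
\end{lemma}

\begin{proof}
If $z_j = 0$ then $j$ is never in $R$, so assume $z_j > 0$. In a phase with $j \in R$, the variable $x_j$ crosses an interval $I$ of length $\alpha_j s_j$. Since $x_j \le s_j \le z_j$ at the start of the phase, $I \subseteq [0,2s_j] \subseteq [0,2z_j]$. Hence
\[
\beta_j ~=~ |I| \cdot \min\Big\{\frac{1}{s_j}, \frac{2d}{z_j}\Big\} ~\le~ \int_I \min\Big\{\frac{2}{u}, \frac{2d}{z_j}\Big\} \, \mathrm{d}u \, .
\]
The intervals of different phases have disjoint interiors, and the integral over all of $[0,2z_j]$ equals $2 + 2\ln(2d)$.
\end{proof}

\noindent \emph{Proof of Theorem~\ref{thm:sharp}.}
We claim that $\sum_j \beta_j b_j \ge 2\theta$ in every phase. If $\beta_j = \alpha_j$ for all $j \in R$, this is~(\ref{eqn:charge}). Otherwise some $j \in R$ has $\beta_j = 2d\,\alpha_j s_j/z_j$, and then~(\ref{eqn:price}) gives $\beta_j b_j \ge 2\theta\, d\, c_j s_j \ge 2\theta$, because $c_j s_j \ge 1/|S| \ge 1/d$.

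By the claim, (\ref{eqn:jensen}) and Lemma~\ref{lem:beta}, inequality~(\ref{eqn:total}) holds with $K = 2 + 2\ln(2d)$. The derivation of~(\ref{eqn:ratio}) from~(\ref{eqn:total}) is valid for every $K>0$, and the theorem follows. \qed

\appendix

\section{Appendix}
\label{sec:appendix}

We check that no constant has been lost. Let $\mu := 1 + 1/(3q)$ and $\sigma := e^2\ln(\mu d^2\rho\kappa)$, with $q = \ln(em)$ as before. The ratio proved in~\cite{BF12} is $8\sigma q$ when a suitable estimate of $\OPT$ is supplied, and $32\sigma q$ otherwise. Our algorithm meets the smaller bound without the estimate.

\begin{lemma}
\alg{} is $8\sigma q$-competitive.
\end{lemma}

\begin{proof}
If $d \ge 2$ then $8d\kappa \le (d^2\kappa)^2$, so $\log_2(8d\kappa) \le 2e\ln(d^2\kappa) \le 2\sigma/e$, and Theorem~\ref{thm:main} applies. If $d = 1$, each covering constraint has the form $c_j x_j \ge 1$. By the proof of Lemma~\ref{lem:weight}, every phase then ends with $x_j < 3/c_j \le 3x_j^*$, so the ratio is at most $3$. This suffices, since $\ln\mu \ge 1/(3q+1) \ge 1/(4q)$ gives $8\sigma q \ge 2e^2$.
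\end{proof}

\end{document}
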